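\documentclass[12pt,leqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{\indent\sc Theorem}
\newtheorem{lemma}{\indent\sc Lemma}
\newtheorem{corollary}[lemma]{\indent\sc Corollary}

\begin{document}

\title{Analyticity of transition densities of multivariate stable processes
with index less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}Abstract\end{center}
\begin{small}
We show that a strictly stable density on $\Rd$ with index $\alpha<1$ is real analytic
away from the origin if and only if its spectral measure has a real analytic density.
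We find all points of analyticity for every such law in the plane, and for discrete and
several other spectral measures in every dimension. At each point of analyticity the
density is the sum of a convergent series of Bergstr\"om type.
\end{small}

\section{Introduction}

Fix $d\geq 2$, $\alpha\in(0,1)$ and a finite measure $\mu$ on the unit sphere
$\Sp\subset\Rd$ whose support spans $\Rd$. Put
$$
  \nu(A)=\int_\Sp\int_0^\infty \mathbf 1_A(s\theta)\,s^{-1-\alpha}\,ds\,\mu(d\theta)
$$
and, with the principal branch of the power,
\begin{equation}\label{eq:Phi}
  \Phi(\xi)=\Phi_\mu(\xi)=\int(1-e^{i\xi\cdot y})\,\nu(dy)
  =\frac{\Gamma(1-\alpha)}{\alpha}\int_\Sp(-i\xi\cdot\theta)^\alpha\,\mu(d\theta).
\end{equation}
The strictly $\alpha$-stable process with spectral measure $\mu$ has smooth transition
densities $p_t$ with characteristic functions $e^{-t\Phi}$, and
\begin{equation}\label{eq:scaling}
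  p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\quad t>0,\ x\in\Rd .
\end{equation}
Its generator is $\A\varphi(x)=\int(\varphi(x+y)-\varphi(x))\,\nu(dy)$. Every
nondegenerate $\alpha$-stable density is a translate of some $p_1$. We ask where $p_1$ is
real analytic, that is, we want to find the closed set
$$
  \Sigma=\{x\in\Rd:\ p_1\text{ is real analytic in no neighbourhood of }x\}.
$$

For indices $\alpha\geq1$ the characteristic function decays at least exponentially, so
the density is analytic everywhere. For $\alpha<1$ and $d=1$ the answer is classical.
H.~Bergstr\"om \cite{Be} and W.~Feller \cite[XVII.6]{Fe} expanded the density in powers
of $|x|^{-\alpha}$. The series converges for all $x\neq0$, and the origin is the only
singular point (see also \cite{Zo}). The rotation invariant case in $\Rd$ is similar, see
\cite{Ko}. For general $\mu$, B.~Fristedt \cite{Fr} expanded the density of the norm of
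the stable vector.

Further work on general spectral measures has mostly concerned the size of $p_1$ at
infinity. It goes back to W.E.~Pruitt and S.J.~Taylor \cite{PT}. Asymptotic formulas
under regularity assumptions on the density of $\mu$ are due to S.V.~Arkhipov \cite{Ar}
and J.~Dziuba\'nski \cite{Dz}. S.~Hiraba \cite{Hi} and T.~Watanabe \cite{Wa} showed that
for singular $\mu$ the rate of decay depends strongly on the direction. Such results do
not locate $\Sigma$. We know of no earlier description of $\Sigma$ beyond cases which
reduce to the classical ones, although we have not seen the question stated as a formal
conjecture.

Let $S_\mu$ be the set of points of $\Sp$ having no neighbourhood on which $\mu$ has a
real analytic density with respect to the surface measure. For $F\subset\Sp$ we write
$\Gamma(F)=\{0\}\cup\{r\theta:\ r>0,\ \theta\in F\}$. We let $\Gamma_0=\{0\}$, and
$\Gamma_k$ is the set of sums of $k$ elements of $\Gamma(\supp\mu)$.

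Our first theorem holds for all $\mu$. It describes $\Sigma$ through the powers of the
generator.

\begin{theorem}\label{th:series}
The set $\Sigma$ is a cone. A point $x_0$ lies outside $\Sigma$ if and only if there are
a ball $B\subset\Rd$ centred at $x_0$, an open set $V\subset\C^d$ containing $B$, a
constant $C$, and holomorphic functions $q_k$ on $V$ such that $|q_k|\leq C^{k+1}k!$ and
\begin{equation}\label{eq:qk}
  \int\varphi(x)q_k(x)\,dx=\A^k\varphi(0),\quad \varphi\in C_c^\infty(B),\ k\geq0.
\end{equation}
On $\Rd\setminus\Sigma$ the functions $q_k$ are homogeneous of degree $-d-k\alpha$, and
\begin{equation}\label{eq:series}
  p_t(x)=\sum_{k=1}^\infty\frac{t^k}{k!}\,q_k(x),\quad t>0,\ x\in\Rd\setminus\Sigma .
\end{equation}
The series converges locally uniformly in $(t,x)\in\C\times(\Rd\setminus\Sigma)$.
\end{theorem}

The second theorem tells when the one-dimensional picture persists, and it gives the
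complete answer in the plane.

\begin{theorem}\label{th:plane}
We always have $\Gamma(S_\mu)\subset\Sigma$. The density $p_1$ is real analytic on
$\Rd\setminus\{0\}$ if and only if $\mu$ has a real analytic density on $\Sp$. If $d=2$,
then
$$
  \Sigma=\Gamma(S_\mu)
$$
for every $\mu$.
\end{theorem}

In higher dimensions several jumps together create singularities which the L\'evy measure
does not have. For a hyperplane $H$ through the origin let $\mu_H$ be the restriction of
$\mu$ to $H$, and let $C_H$ be the closed convex cone generated by $\supp\mu_H$. If
$\mu_H=0$, then $C_H=\{0\}$. Recall that $f$ is of Gevrey class $G^s$ if locally
$|\partial^\beta f|\leq C^{|\beta|+1}(|\beta|!)^s$ for all $\beta$. Since
$\Re\Phi(\xi)\geq c|\xi|^\alpha$, Fourier inversion gives $p_1\in G^{1/\alpha}$.

\begin{theorem}\label{th:atoms}
For every $\mu$ and every $H$ we have $C_H\subset\Sigma$. Moreover, if $s<1/\alpha$, then
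$p_1$ is not of class $G^s$ near any point of $C_H$.

Suppose that $\mu=\mu_1+\dots+\mu_N$, where each $\mu_j$ either is a point mass, or has a
real analytic density with respect to the surface measure on $\Sp\cap V_j$ for a linear
subspace $V_j$ with $2\leq\dim V_j\leq d$. Then
$$
  \Sigma=\bigcup_H C_H .
$$
In particular, $\Sigma=\Gamma_{d-1}$ if $\mu$ has finite support.
\end{theorem}

The last formula also holds for some fractal measures, which may give no mass to any
hyperplane.

\begin{theorem}\label{th:thin}
Suppose that $\supp\mu\subset\{\theta:\ e\cdot\theta>0\}$ for some $e\in\Rd$. Then
$\Sigma\subset\Gamma_{d-1}$. If $\Gamma_{d-1}$ has empty interior, then
$\Sigma=\Gamma_{d-1}$.
\end{theorem}

For $d\geq3$ and a completely arbitrary $\mu$ we have the criterion of Theorem
\ref{th:series} and the inclusions above, but we do not obtain a geometric formula for
$\Sigma$.

We detect analyticity with the Fourier--Bros--Iagolnitzer (FBI) transform. Its inversion
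formula, its exponential decay at points of analyticity, and the use of the maximum
principle to propagate such decay are standard in analytic microlocal analysis, see
\cite{Sj} and \cite[Section 9.6]{Ho}. We prove the versions we need. They are effective
here because $\alpha<1$. At frequency $\lambda$ the factor $e^{-t\Phi}$ has size at most
$e^{c\lambda^\alpha}$, even for complex $t$, and this is negligible against
$e^{-c\lambda}$. Analyticity can therefore be carried from $t=1$ back to $t=0$, where the
L\'evy measure appears.

Section \ref{sec:exp} deals with the holomorphic continuation of $\Phi$. The theorems are
proved in Section \ref{sec:proof}, and Section \ref{sec:ex} contains examples and
consequences for the tails of $p_1$.

The letters $c,c_1,c_2,\dots$ stand for positive constants which never depend on
$\lambda$. For complex vectors the product $z\cdot w$ is bilinear, and $w^2=w\cdot w$. We
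put $\hat\varphi(\zeta)=\int e^{-i\zeta\cdot x}\varphi(x)\,dx$, and we fix $M$ such that
\begin{equation}\label{eq:M}
  |\Phi(\zeta)|\leq\int|1-e^{i\zeta\cdot y}|\,\nu(dy)\leq M|\zeta|^\alpha,
  \quad\zeta\in\Rd .
\end{equation}

\section{Continuation of characteristic exponent}\label{sec:exp}

Formula \eqref{eq:Phi} defines $\Phi_\mu$ for every finite measure $\mu$ on $\Sp$, and
$\Phi_\mu$ is additive in $\mu$. If $\mu$ is carried by $\{\theta:\ y\cdot\theta\geq0\}$,
then for every $\eta\in\Rd$ the same formula extends
\begin{equation}\label{eq:onesided}
  w\mapsto\Phi_\mu(\eta+wy)
\end{equation}
to a function which is holomorphic for $\Im w>0$ and jointly continuous in $(\eta,w)$ for
$\Im w\geq0$. The following lemma shows that near $\xi_0$ only the singular directions
orthogonal to $\xi_0$ can obstruct a full continuation.

\begin{lemma}\label{lm:split}
Let $\xi_0\in\Sp$, and let $O$ be an open subset of $\Sp$, possibly empty, which contains
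$S_\mu\cap\xi_0^\perp$. Then $\mu=\mu'+\mu''$, where $\mu',\mu''\geq0$, the measure
$\mu''$ is carried by $O$, and $\Phi_{\mu'}$ is real analytic near $\xi_0$.
\end{lemma}

\begin{proof}
Let $E=\Sp\cap\xi_0^\perp$. The compact set $E\setminus O$ does not meet $S_\mu$. We
choose a compact set $K\subset E\setminus S_\mu$ whose interior relative to $E$ contains
$E\setminus O$. The closure of $E\setminus K$ is then contained in $O$. We use the
coordinates
$$
  \theta=\frac{\omega+\tau\xi_0}{\sqrt{1+\tau^2}},\quad\omega\in E,\ \tau\in\R .
$$
By compactness there is $\delta>0$ with two properties. First, the set
$F_1=\{\omega\notin K,\ |\tau|\leq\delta\}$ is contained in $O$. Second, on
$F_2=\{\omega\in K,\ |\tau|\leq\delta\}$ we have
$$
  (1+\tau^2)^{-\alpha/2}\mu(d\theta)=m(\tau,\omega)\,d\tau\,d\omega,
$$
where $m$ is continuous on $\{\tau\in\C:\ |\tau|<2\delta\}\times K$ and holomorphic in
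$\tau$. For $d=2$, $d\omega$ is the counting measure. We let $\mu''$ be the restriction
of $\mu$ to $F_1$.

Outside $F_1\cup F_2$ the number $|\xi_0\cdot\theta|$ is bounded away from zero. For
complex $\zeta$ near $\xi_0$ the number $-i\zeta\cdot\theta$ then stays away from
$(-\infty,0]$. So this part of $\mu$ contributes a holomorphic function to
\eqref{eq:Phi}.

For real $\zeta$ near $\xi_0$ put $b=(\zeta\cdot\omega)/(\zeta\cdot\xi_0)$. Then
$$
  \int_{F_2}(-i\zeta\cdot\theta)^\alpha\,\mu(d\theta)
  =(\zeta\cdot\xi_0)^\alpha\int_K\int_{-\delta}^{\delta}
    \big(-i(\tau+b)\big)^\alpha m(\tau,\omega)\,d\tau\,d\omega .
$$
By Cauchy's theorem we may replace $[-\delta,\delta]$ by the upper semicircle
$|\tau|=\delta$. On it, for every complex $b$ with $|b|<\delta/2$, the number
$-i(\tau+b)=-i\tau(1+b/\tau)$ is nonzero and its argument is at most $\pi/2+\pi/6$ in
absolute value. The new integral is therefore holomorphic in $\zeta$ near $\xi_0$.
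\end{proof}

\section{Proofs of the theorems}\label{sec:proof}

For $t>0$, $z\in\C^d$, $\lambda>0$ and $\xi\in\Sp$ we define the FBI transform of $p_t$
by
\begin{equation}\label{eq:G1}
  G(t,z;\lambda,\xi)=\int\Big(1-\frac i2\,\xi\cdot(z-u)\Big)
  e^{-i\lambda\xi\cdot(z-u)-\lambda(z-u)^2/2}\,p_t(u)\,du .
\end{equation}
Let $a(\eta)=1+\xi\cdot(\eta-\xi)/2$. If $\eta$ is a Gaussian vector with mean $\xi$ and
covariance $\lambda^{-1}I$, then
$$
  \mathbb E\,a(\eta)e^{-i\lambda\eta\cdot w}
  =\Big(1-\frac i2\,\xi\cdot w\Big)e^{-i\lambda\xi\cdot w-\lambda w^2/2}.
$$
Hence
\begin{equation}\label{eq:G2}
  G(t,z;\lambda,\xi)=\Big(\frac\lambda{2\pi}\Big)^{d/2}\int a(\eta)
  \exp\Big(-i\lambda\eta\cdot z-\frac\lambda2(\eta-\xi)^2-t\lambda^\alpha\Phi(\eta)\Big)
  \,d\eta .
\end{equation}
We use \eqref{eq:G2} to define $G$ for all $t\in\C$. It is an entire function of $(t,z)$.

\begin{lemma}\label{lm:basic}
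For $t>0$ and $x\in\Rd$ we have, as an improper integral,
\begin{equation}\label{eq:inv}
  p_t(x)=(2\pi)^{-d}\int_0^\infty\lambda^{d-1}\int_\Sp G(t,x;\lambda,\xi)\,d\xi\,d\lambda .
\end{equation}
For $\lambda\leq1$ we have $|G|\leq c\lambda^{-1/2}$, uniformly for $\xi\in\Sp$ and
bounded $(t,z)$. For $\lambda\geq1$ we have
\begin{equation}\label{eq:apriori}
  |G(t,z;\lambda,\xi)|\leq c_0\,e^{\lambda(2h+h^2)},\qquad
  h=|\Im z|+M|t|\lambda^{\alpha-1},
\end{equation}
where $c_0$ depends only on $d$.
\end{lemma}

\begin{proof}
Let
$k_\lambda(w)=(2\pi)^{-d}e^{-\lambda w^2/2}\int_{|\zeta|<\lambda}e^{-i\zeta\cdot w}d\zeta$.
Since $-w^2e^{-i\zeta\cdot w}=\Delta_\zeta e^{-i\zeta\cdot w}$, the divergence theorem
gives
$$
  \partial_\lambda k_\lambda(w)=(2\pi)^{-d}\lambda^{d-1}
  \int_\Sp\Big(1-\frac i2\,\xi\cdot w\Big)e^{-i\lambda\xi\cdot w-\lambda w^2/2}\,d\xi .
$$
Let $Z$ be a standard Gaussian vector. The part of \eqref{eq:inv} with $\lambda<L$ equals
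$$
  k_L*p_t(x)=(2\pi)^{-d}\int\mathbb P\big(|\zeta+\sqrt L\,Z|<L\big)\,
  e^{-i\zeta\cdot x-t\Phi(\zeta)}\,d\zeta ,
$$
which tends to $p_t(x)$ as $L\to\infty$, by dominated convergence.

We now put $\eta=\xi+\lambda^{-1/2}Z$ in \eqref{eq:G2}. For $\lambda\leq1$ we have
$|\lambda\eta|\leq1+|Z|$ and $|a(\eta)|\leq\lambda^{-1/2}(1+|Z|)$, and the first bound
follows. For $\lambda\geq1$, \eqref{eq:M} yields
$$
  \Re\big(-i\lambda\eta\cdot z-t\lambda^\alpha\Phi(\eta)\big)
  \leq\lambda h\big(2+\lambda^{-1/2}|Z|\big)\leq2\lambda h+\lambda h^2+|Z|^2/4 .
$$
This gives \eqref{eq:apriori} with $c_0=\mathbb E(1+|Z|)e^{|Z|^2/4}$.
\end{proof}

\begin{lemma}\label{lm:decay}
If $x_0\notin\Sigma$, then there are $\varepsilon\in(0,1)$ and $c_1,c_2$ such that
\begin{equation}\label{eq:decay}
  |G(t,z;\lambda,\xi)|\leq c_1e^{-c_2\lambda}
\end{equation}
for $t\in[1,1+\varepsilon]$, $z\in\C^d$ with $|z-x_0|<\varepsilon$, $\lambda\geq1$ and
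$\xi\in\Sp$.
\end{lemma}

\begin{proof}
By \eqref{eq:scaling} there is $\rho\in(0,1)$ such that for $t$ near $1$ the functions
$p_t$ have uniformly bounded holomorphic extensions to the complex ball
$|u-x_0|<3\rho$. In \eqref{eq:G1} we write $u=x_0+u'+s\xi$ with $u'\perp\xi$. On the
cylinder $|u'|<\rho$, $|s|<\rho$ we move the path of integration from $s$ to $s+i\tau$,
where $\tau=\rho-|s|$. For $z=x_0$ the real part of the exponent, divided by $\lambda$,
becomes
$$
  -\tau-\frac{|u'|^2+s^2-\tau^2}2\leq-\frac{\tau^2+s^2}2\leq-\frac{\rho^2}4 .
$$
It remains below $-\rho^2/8$ if $|z-x_0|$ is small.

Outside the cylinder we have $|u-x_0|\geq\rho$. There, for $|z-x_0|\leq\rho/2$, the same
quantity is at most $|\Im z|+|\Im z|^2/2-|u-x_0|^2/8$. Since $p_t$ is a probability
density, \eqref{eq:decay} follows.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lm:time}
Let $x_0\notin\Sigma$. There is a ball $B\subset\Rd$ centred at $x_0$ with the following
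property. For every $R\geq2$ there are an open set $V_R\subset\C^d$ containing $B$ and a
bounded holomorphic function on $\{|t|<R\}\times V_R$ which equals $p_t(x)$ for $0<t<R$
and $x\in B$.
\end{lemma}

\begin{proof}
We take $\varepsilon$ from Lemma \ref{lm:decay} and put $I=[1,1+\varepsilon]$ and
$B=\{x\in\Rd:\ |x-x_0|<\varepsilon\}$. Let $\omega(t)$ be the harmonic measure of $I$ in
the slit disc $\{|t|<2R\}\setminus I$, extended by $1$ on $I$. It is continuous and
positive in the disc, so $\omega\geq\omega_R>0$ for $|t|\leq R$.

Fix $z$ with $|z-x_0|<\varepsilon$, $\lambda\geq1$ and $\xi\in\Sp$. The function
$\log|G(\cdot,z;\lambda,\xi)|$ is subharmonic. We bound it by \eqref{eq:decay} on $I$ and
by \eqref{eq:apriori} on $|t|=2R$. The maximum principle gives
$$
  |G(t,z;\lambda,\xi)|\leq\max(c_0,c_1)\exp\big(\lambda(-c_2\omega_R+2h+h^2)\big),
  \quad|t|\leq R,
$$
where $h=|\Im z|+2MR\lambda^{\alpha-1}$. Since $\alpha<1$, there are $\delta_R>0$ and
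$\lambda_R\geq1$ such that $2h+h^2\leq c_2\omega_R/2$ whenever $|\Im z|<\delta_R$ and
$\lambda\geq\lambda_R$.

Let $V_R=\{z:\ |z-x_0|<\varepsilon,\ |\Im z|<\delta_R\}$. For $\lambda\leq\lambda_R$ we
use the bounds of Lemma \ref{lm:basic}. The integral in \eqref{eq:inv} thus converges
uniformly on $\{|t|<R\}\times V_R$, and it defines the required function.
\end{proof}

We turn to a sufficient condition for analyticity.

\begin{lemma}\label{lm:regular}
Let $x\in\Rd$. Suppose that for every $\xi_0\in\Sp$ with $\xi_0\cdot x=0$ there are
$y\in\Sp$ with $y\cdot x<0$ and a decomposition $\mu=\mu'+\mu''$ such that $\Phi_{\mu'}$
is real analytic near $\xi_0$ and $\mu''$ is carried by $\{\theta:\ y\cdot\theta\geq0\}$.
Then $x\notin\Sigma$.
\end{lemma}

\begin{proof}
We claim that for every $\xi_0\in\Sp$,
\begin{equation}\label{eq:local}
  |G(1,z;\lambda,\xi)|\leq c_1e^{-c_2\lambda},\quad\lambda\geq1,
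\end{equation}
for $(z,\xi)$ in a neighbourhood of $(x,\xi_0)$ in $\C^d\times\Sp$. Since $\Sp$ is
compact, the integral \eqref{eq:inv} with $t=1$ then converges uniformly on a complex
neighbourhood of $x$, which proves the lemma.

Assume first that $\xi_0\cdot x\neq0$. We write \eqref{eq:G2} in polar coordinates
$\eta=r\theta$. As $\Phi(r\theta)=r^\alpha\Phi(\theta)$, we may replace $r$ by
$re^{i\psi}$ for any $|\psi|<\pi/4$. At $(z,\xi)=(x,\xi_0)$ the real part of the exponent
is then at most $\lambda Q(\eta)+M\lambda^\alpha|\eta|^\alpha$, where
$$
  Q(\eta)=\eta\cdot(\xi_0\cos\psi+x\sin\psi)-\tfrac12|\eta|^2\cos2\psi-\tfrac12 .
$$
We have
$$
  \max Q=\frac{|\xi_0\cos\psi+x\sin\psi|^2}{2\cos2\psi}-\frac12
  =\psi\,\xi_0\cdot x+O(\psi^2).
$$
For a small $\psi$ of the appropriate sign we get $Q(\eta)\leq-c(1+|\eta|^2)$. This bound
survives, with a smaller $c$, a small change of $(z,\xi)$. Hence \eqref{eq:local} holds.

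Now let $\xi_0\cdot x=0$, and take $y,\mu',\mu''$ from the assumption. We choose
$\rho\in(0,1)$ such that $\Phi_{\mu'}$ is holomorphic and bounded on the complex ball
$|\eta-\xi_0|<3\rho$. In \eqref{eq:G2} we write $\eta=\xi_0+\eta'+sy$ with
$\eta'\perp y$. Outside the cylinder $|\eta'|<\rho$, $|s|<\rho$ we use $\Re\Phi\geq0$.
The Gaussian factor makes this part of the integral exponentially small for $(z,\xi)$
near $(x,\xi_0)$.

On the cylinder we move the path from $s$ to $s+i\kappa\tau$, where $\tau=\rho-|s|$ and
$\kappa=\min(1,|y\cdot x|)$. This is allowed by \eqref{eq:onesided}, and $\Phi$ is
bounded on the new contour. There
$$
  \Re\Big(-i\eta\cdot x-\frac{(\eta-\xi_0)^2}2\Big)
  \leq-\kappa^2\tau-\frac{s^2-\kappa^2\tau^2}2\leq-\frac{\kappa^2\rho^2}4 .
$$
This bound is also stable under a small change of $(z,\xi)$, and the term
$\lambda^\alpha\Phi$ is of lower order in $\lambda$. We obtain \eqref{eq:local}.
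\end{proof}

We need three standard facts about the class $G^s$ with $s>1$, see \cite[Chapter 1]{Ro}.
It is closed under products. For every ball it contains a nonnegative function which is
compactly supported in the ball and positive at its centre. Every compactly supported
$\varphi\in G^s$ satisfies
\begin{equation}\label{eq:gevrey}
  |\hat\varphi(\zeta)|\leq c_1\exp(-c_2|\zeta|^{1/s}),\quad\zeta\in\Rd .
\end{equation}

\begin{proof}[Proof of Theorem $\ref{th:atoms}$]
Let $H=\xi^\perp$ with $\xi\in\Sp$. Let $\nu_H$ be the restriction of $\nu$ to $H$, and
let $P^H$ be the probability measure with characteristic function $\exp(-\Phi_{\mu_H})$.

We first check that $C_H\subset\supp P^H$. Let $y_1,\dots,y_k$, $k\geq0$, be nonzero
points of $\supp\nu_H$, and let $r>0$ be smaller than all $|y_j|$. A vector with law
$P^H$ is the sum of its jumps shorter than $r$ and an independent compound Poisson
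vector. The norm of the first part has mean at most $cr^{1-\alpha}$. The second part lies
in any given neighbourhood of $y_1+\dots+y_k$ with positive probability. Taking $r$ small
we get $y_1+\dots+y_k\in\supp P^H$, and such sums are dense in $C_H$.

We may assume that $1<s<1/\alpha$. Suppose that $p_1$ is of class $G^s$ on a ball $B$,
and let $\varphi\in G^s$ have compact support in $B$. Put
$$
  J(\lambda)=e^{\Phi(\lambda\xi)}\int e^{i\lambda\xi\cdot u}\varphi(u)p_1(u)\,du .
$$
By \eqref{eq:M}, and \eqref{eq:gevrey} applied to $\varphi p_1$, we have $J(\lambda)\to0$
as $\lambda\to\infty$. On the other hand,
$$
  J(\lambda)=(2\pi)^{-d}\int\hat\varphi(\zeta)e^{-D_\lambda(\zeta)}\,d\zeta,
$$
where
$$
  D_\lambda(\zeta)=\Phi(\lambda\xi+\zeta)-\Phi(\lambda\xi)
  =\int e^{i\lambda\xi\cdot y}(1-e^{i\zeta\cdot y})\,\nu(dy).
$$
We have $|D_\lambda(\zeta)|\leq M|\zeta|^\alpha$. The Riemann--Lebesgue lemma, applied on
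each ray not contained in $H$, shows that $D_\lambda(\zeta)\to\Phi_{\mu_H}(\zeta)$. By
\eqref{eq:gevrey} and dominated convergence, $J(\lambda)\to\int\varphi\,dP^H$. This
integral thus vanishes for all such $\varphi$, so $B$ does not meet $\supp P^H$. This
proves the first part of the theorem. In particular $0\in\Sigma$ for every $\mu$.

Now let $\mu=\mu_1+\dots+\mu_N$ be as in the statement. For a point mass $\mu_j$ let
$V_j$ be the line through its atom. Let $x$ belong to no $C_H$. Given $\xi_0\in\Sp$, put
$H=\xi_0^\perp$. We separate $x$ from the closed convex cone $C_H$ and obtain $y\in\Sp$
with $y\cdot x<0$ and $y\cdot v\geq0$ for $v\in C_H$. We take $\mu''=\mu_H$. Then
$\mu'=\mu-\mu_H$ is the sum of those $\mu_j$ for which $V_j\not\subset H$.

For each such $j$ the value $\Phi_{\mu_j}(\eta)$ depends only on the orthogonal
projection of $\eta$ onto $V_j$, and the projection of $\xi_0$ is not zero. The function
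$\Phi_{\mu_j}$ is analytic on $V_j\setminus\{0\}$. For a point mass this is clear.
Otherwise it follows from homogeneity and Lemma \ref{lm:split}, applied in $V_j$ with
$O=\emptyset$. So $\Phi_{\mu'}$ is analytic near $\xi_0$, and Lemma \ref{lm:regular}
gives $x\notin\Sigma$.

If $\mu$ has finite support, then $\bigcup_HC_H=\Gamma_{d-1}$. Indeed, any $d-1$ atoms
lie in some $H$, and by Carath\'eodory's theorem every point of $C_H$ is a nonnegative
combination of at most $d-1$ atoms.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:series}$]
Let $x_0\notin\Sigma$. By Lemma \ref{lm:time} every $p_t$ is analytic near $x_0$. By
\eqref{eq:scaling}, $t^{-1/\alpha}x_0\notin\Sigma$ for all $t>0$. Hence $\Sigma$ is a
cone.

For $\varphi\in C_c^\infty(\Rd)$ and $t>0$ we have
\begin{equation}\label{eq:pairing}
  \int\varphi(x)p_t(x)\,dx=(2\pi)^{-d}\int\hat\varphi(\zeta)e^{-t\Phi(\zeta)}\,d\zeta .
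\end{equation}
The right side is smooth in $t\in[0,\infty)$, and its $k$-th derivative at $0$ is
$\A^k\varphi(0)$. Let $q_k$ be the $k$-th derivative in $t$, at $t=0$, of the function
from Lemma \ref{lm:time}. Then \eqref{eq:qk} holds, and Cauchy's estimates with $R=2$
give the bound for $q_k$.

By \eqref{eq:qk} the values of $q_k$ at real points do not depend on $R$ or on $x_0$, and
$q_0=0$ because $0\in\Sigma$. Since $R$ is arbitrary, the Taylor series
\eqref{eq:series} converges as stated. The homogeneity of $q_k$ follows from
$p_t(rx)=r^{-d}p_{tr^{-\alpha}}(x)$.

Conversely, assume that functions $q_k$ as in the statement exist. Let $1<s<1/\alpha$,
and let $\varphi\in G^s$ have compact support in $B$. By \eqref{eq:M} and
\eqref{eq:gevrey} the right side of \eqref{eq:pairing} is an entire function of $t$, so
it equals $\sum_kt^k\A^k\varphi(0)/k!$. Such functions $\varphi$ include approximate
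identities at all points of $B$. Therefore $p_t=\sum_kt^kq_k/k!$ on $B$ for $0<t<1/C$,
and the sum is holomorphic on $V$. Thus $t^{-1/\alpha}x_0\notin\Sigma$, and so
$x_0\notin\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:plane}$]
Let $\theta_0\in\Sp\setminus\Sigma$. For $\varphi$ supported near $\theta_0$ we have
$\A\varphi(0)=\int\varphi\,d\nu$. By Theorem \ref{th:series}, near $\theta_0$ the measure
$\nu$ has the analytic density $q_1$, which is homogeneous of degree $-d-\alpha$. The
restriction of $q_1$ to $\Sp$ is then a density of $\mu$ near $\theta_0$, so
$\theta_0\notin S_\mu$. Since $\Sigma$ is a cone containing $0$, we get
$\Gamma(S_\mu)\subset\Sigma$.

It follows that $\Sigma=\{0\}$ implies $S_\mu=\emptyset$. The converse is the case $N=1$,
$V_1=\Rd$ of Theorem \ref{th:atoms}.

Finally, let $d=2$ and $x\notin\Gamma(S_\mu)$, and put $y=-x/|x|$. If $\xi_0\cdot x=0$,
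then $S_\mu\cap\xi_0^\perp\subset\{y\}$. Lemma \ref{lm:split} with
$O=\{\theta:\ y\cdot\theta>0\}$ and Lemma \ref{lm:regular} give $x\notin\Sigma$.
\end{proof}

For the last proof we identify the first nonzero term of \eqref{eq:series}.

\begin{lemma}\label{lm:power}
Let $k\geq1$, and let $\varphi\in C_c^\infty(\Rd)$ vanish on $\Gamma_{k-1}$. Then
$\A^k\varphi(0)=\int\varphi\,d\nu^{*k}$.
\end{lemma}

\begin{proof}
We have
$$
  \A^k\varphi(0)=\int\sum_{J\subset\{1,\dots,k\}}(-1)^{k-|J|}
  \varphi\Big(\sum_{j\in J}y_j\Big)\,\nu(dy_1)\cdots\nu(dy_k).
$$
The integrand is an iterated difference of $\varphi$. It is bounded by
$c\prod_j(1\wedge|y_j|)$, which is integrable because $\alpha<1$. The terms with $|J|<k$
vanish on $(\supp\nu)^k$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:thin}$]
By compactness, $e\cdot v\geq c|v|$ on $\Gamma(\supp\mu)$. Hence the sets $\Gamma_k$ are
closed.

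Let $x\notin\Gamma_{d-1}$ and $\xi_0\in\Sp$. By Carath\'eodory's theorem the convex cone
generated by $\supp\mu\cap\xi_0^\perp$ is closed and contained in $\Gamma_{d-1}$. So
there is $y_0$ with $y_0\cdot x<0$ and $y_0\cdot\theta\geq0$ on
$\supp\mu\cap\xi_0^\perp$. For a small $\varepsilon>0$ let $y$ be the unit vector in the
direction of $y_0+\varepsilon e$. Then $y\cdot x<0$, and
$O=\{\theta:\ y\cdot\theta>0\}$ contains $S_\mu\cap\xi_0^\perp$, since
$S_\mu\subset\supp\mu$. Lemmas \ref{lm:split} and \ref{lm:regular} give $x\notin\Sigma$.

Assume now that $\Gamma_{d-1}$ has empty interior, and suppose that an open ball $B$
disjoint from $\Sigma$ meets $\Gamma_{d-1}$. Let $k$ be the least integer for which $B$
meets $\Gamma_k$. Then $1\leq k\leq d-1$, since $0\in\Sigma$. By Theorem \ref{th:series}
and Lemma \ref{lm:power}, the measure $\nu^{*k}$ has the continuous density $q_k$ on $B$.
But $\nu^{*k}(B)>0$, and $\nu^{*k}$ is carried by the closed set $\Gamma_k$, which has
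empty interior. This is a contradiction.
\end{proof}

\section{Examples}\label{sec:ex}

Theorem \ref{th:series} restricts the possible rates of decay in all directions outside
$\Sigma$.

\begin{corollary}\label{cor:tail}
If $\theta\in\Sp\setminus\Sigma$, then
$$
  p_1(r\theta)=\sum_{k=1}^\infty\frac{q_k(\theta)}{k!}\,r^{-d-k\alpha},\quad r>0 .
$$
Consequently, either $p_1$ vanishes on the whole ray, or there is an integer $k\geq1$
such that $r^{d+k\alpha}p_1(r\theta)$ has a finite positive limit as $r\to\infty$.
\end{corollary}

Let $\mu=\sum_{j=1}^Nm_j\delta_{v_j}$ with distinct $v_j$ and $m_j>0$. By Theorem
\ref{th:atoms} the cones spanned by at most $d-1$ atoms divide $\Rd$ into chambers. The
density is analytic in each chamber and at no point of a wall. In a chamber, Lemma
\ref{lm:power} gives $q_k=0$ for $k<d$ and identifies $q_d$. We obtain
$$
  \lim_{r\to\infty}r^{d(1+\alpha)}p_1(rx)
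  =\sum_J\frac1{|\det(v_j)_{j\in J}|}\prod_{j\in J}m_js_j^{-1-\alpha},
  \quad x\notin\Gamma_{d-1}.
$$
The sum is over the sets $J$ for which $(v_j)_{j\in J}$ is a basis and
$x=\sum_{j\in J}s_jv_j$ with all $s_j>0$. The order of decay agrees with the estimates in
\cite{Hi}, and Corollary \ref{cor:tail} continues it to a convergent expansion.

For instance, let $Y_0,\dots,Y_d$ be independent positive strictly $\alpha$-stable
variables. The density of $(Y_0+Y_1,\dots,Y_0+Y_d)$ fails to be analytic exactly at the
points of $[0,\infty)^d$ whose smallest coordinate is zero or occurs at least twice. If
instead $\Rd$ is split into at least two blocks of coordinates, and the blocks are
independent and rotation invariant, then $\Sigma$ is the set where at least one block
vanishes.

In the plane, Theorem \ref{th:plane} applies without restriction. If $\mu$ is the uniform
measure on a proper closed arc, then $\Sigma$ consists of the two rays through its ends.
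If $\supp\mu$ is a Cantor set, then $\Sigma$ is the cone over this set. In every
dimension, if $\mu$ has a positive $C^\infty$ density which is nowhere analytic, or if
its atoms are dense in $\Sp$, then $p_1$ is nowhere analytic.

Finally, suppose that $\supp\mu$ lies in an open hemisphere and has upper box dimension
$\gamma<1/(d-1)$. The set $\Gamma_{d-1}$ is a locally Lipschitz image of
$([0,\infty)\times\supp\mu)^{d-1}$, so its Hausdorff dimension is at most
$(d-1)(1+\gamma)<d$. Theorem \ref{th:thin} then gives $\Sigma=\Gamma_{d-1}$.

\end{document}
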